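\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\allowdisplaybreaks

\title{Tableau Formulas for Two-Row Macdonald Polynomials\\ of Types $C_n$ and $D_n$, and an Obstruction for Three Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give tableau formulas, with exactly one factorized weight for each tableau, for all two-row Macdonald polynomials of type $D_n$. In type $C_n$ with equal parameters we do the same for all two-row, two-column and hook diagrams. The proofs use kernel functions and the isomorphisms $D_2=A_1\times A_1$ and $D_3=A_3$. We also prove that the number of rows cannot be increased: in rank at least five, no branching to a maximal Levi subalgebra has a factorized form of this kind for three-row diagrams.

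\smallskip\noindent
\emph{Key words:} Macdonald polynomials; tableau formulas; branching rules

\noindent\emph{Mathematics Subject Classification:} 33D52; 05E05
\end{abstract}

\section{Introduction}

Macdonald's tableau formula \cite[Chapter~VI]{Mac} writes the polynomial $P_\lambda(x;q,t)$ of type $A$ as a sum over semi-standard tableaux. Each tableau carries a single product of binomials, which becomes $1$ at $t=q$. Feigin, Hoshino, Noumi, Shibahara and Shiraishi \cite{FHNSS} found formulas with these properties for the one-row polynomials $P^{(D_n)}_{(r)}(x;q,t)$ and $P^{(C_n)}_{(r)}(x;q,t,T)$, with a separate formula for $T=t^2/q$. It is natural to ask for such formulas for all diagrams. In this paper we construct them for two rows, in type $D_n$ and in type $C_n$ with $T=t$. We then show that formulas built from branching rules, as all of these are, do not exist for three rows.

We first fix the ingredients. Set $\tau=t/q$ and
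\begin{gather}
[A]_k=\tau^{-k/2}\frac{(A;q)_k}{(qA/t;q)_k},\qquad
R_i(a,a')=\frac{[t]_i[t]_{a-i}[t]_{a'-i}[t^2q^{a+a'-2i}]_i}{[t]_a[t]_{a'}},\nonumber\\
b_\lambda=\prod_{i\le j}[t^{j-i+1}q^{\lambda_i-\lambda_j}]_{\lambda_j-\lambda_{j+1}},\qquad
\psi_{\lambda/\mu}=\prod_{1\le i\le j<m}
\frac{[t^{j-i+1}q^{\mu_i-\mu_j}]_{\lambda_i-\mu_i}}{[t^{j-i+1}q^{\mu_i-\lambda_{j+1}}]_{\lambda_i-\mu_i}}.\label{psi}
\end{gather}
In $\psi_{\lambda/\mu}$ the vectors $\lambda\in\mathbb Z^m$ and $\mu\in\mathbb Z^{m-1}$ interlace, that is, $\lambda_i\ge\mu_i\ge\lambda_{i+1}$. We write this as $\mu\prec\lambda$. For partitions $\alpha,\beta$ with at most two rows, put $(\alpha;\beta)=(\alpha_1,\alpha_2,0,\dots,0,-\beta_2,-\beta_1)\in\mathbb Z^n$. Our conventions for Macdonald polynomials are in Appendix~\ref{app}.

\begin{thm}\label{mainD}
Let $n\ge4$ and $\lambda=(\lambda_1,\lambda_2)$. We have
\begin{gather*}
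P^{(D_n)}_\lambda(x;q,t)=\sum_{\alpha,\beta}C^\lambda_{\alpha\beta}
\sum_{\rho^{(1)}\prec\dots\prec\rho^{(n)}=(\alpha;\beta)}\
\prod_{l=1}^n\psi_{\rho^{(l)}/\rho^{(l-1)}}\,x_l^{|\rho^{(l)}|-|\rho^{(l-1)}|},\\
C^\lambda_{\alpha\beta}=\frac{b_\alpha b_\beta}{b_\lambda}\,
R_i(\alpha_1-\alpha_2,\beta_1-\beta_2)\,
\frac{[t]_j\prod_{r,s=1}^2[t^{n+2-r-s}q^{\alpha_r+\beta_s}]_j}
{[t^{n-1}q^{\lambda_1-j}]_j[t^{n-2}q^{\lambda_2-j}]_j[t^{2n-3}q^{|\lambda|-j}]_j}.
\end{gather*}
Here $\rho^{(0)}$ is empty, and $\alpha,\beta$ run over the partitions with at most two rows for which there are integers $i,j$, necessarily unique, with
\begin{gather}\label{range}
\lambda=\alpha+\beta+(j-i,j+i),\qquad 0\le i\le\min(\alpha_1-\alpha_2,\beta_1-\beta_2),\qquad j\ge0.
\end{gather}
\end{thm}

The terms are in bijection with the Kashiwara--Nakashima tableaux \cite{KN} of shape $\lambda$. For $\lambda_2=0$ they agree one by one with those of \cite[(1.2)]{FHNSS}. See Remarks~\ref{remKN} and~\ref{remone}.

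In type $C_n$ we use King's tableaux \cite{King}, which are in weight-preserving bijection with those of Kashiwara and Nakashima (see \cite{Sh}). They are the semi-standard tableaux on $1<\bar1<\dots<n<\bar n$ whose entries in row $i$ are at least $i$. Let $\nu/\mu$ be the skew diagram occupied by the letters $l,\bar l$ in such a tableau $Y$. For each column $j$ set
\[
d_j=\nu'_j-\mu'_j\in\{0,1,2\},\qquad z_j=(qt)^{1/2}q^{j-1}t^{l-1-\mu'_j},
\]
and define
\begin{gather}\label{V}
V_{\nu/\mu}=\prod_{d_j=2}\frac{[z_j^2/qt]_1}{[z_j^2]_1}\prod_{j<k}G_{d_k-d_j}(z_k/z_j)\,G_{d_j+d_k-2}(z_jz_k),\qquad
G_p(s)=\prod_{0\le r<p}\frac{[s/qt^r]_1}{[s/t^r]_1}.
\end{gather}
The boxes in one row of $\nu/\mu$ that lie in columns with $d_j=1$ are consecutive. If there are any, we call them a \emph{string}.

Suppose that there are at most two strings. Let $a,a'$ be the lengths of the upper and the lower one, with $a'=0$ if there are fewer than two. Let $z,z'$ be the values of $z_j$ at their leftmost columns. Let $i$ be the minimum of the number of $l$'s in the upper string and the number of $\bar l$'s in the lower string. Let $\theta+i$ and $\bar\theta+i$ be the total numbers of $l$'s and $\bar l$'s in the strings. Set
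\begin{gather}
B_i(a,a';z,z')=R_i(a,a')\frac{[q^{-a'}z/z']_i\,[q^{-1}zz']_i}{[tq^{a-i}z/z']_i\,[tq^{a+a'-i-1}zz']_i},\label{B}\\
\phi_l(Y)=V_{\nu/\mu}\,B_i(a,a';z,z')\,\frac{[t]_\theta[t]_{\bar\theta}}{[t]_{\theta+\bar\theta}}\,x_l^{\theta-\bar\theta}.\nonumber
\end{gather}

\begin{thm}\label{mainC}
Let $\lambda$ be a partition with at most $n$ rows which does not contain $(3,2,1)$. Equivalently, $\lambda$ has at most two rows, has at most two columns, or is a hook. We have
\[
P^{(C_n)}_\lambda(x;q,t,t)=\sum_Y\prod_{l=1}^n\phi_l(Y),
\]
where $Y$ runs over the King tableaux of shape $\lambda$.
\end{thm}

\begin{rem}
Every bracket in these two theorems is $[q^rt^s]_k$ with $r\ge0$ and $s\ge1$, and the powers of $\tau$ cancel. Hence every weight is positive for $0<q,t<1$ and equals $1$ at $t=q$.
\end{rem}

To state the converse, we must say what a formula of this kind is. A \emph{product weight of length at most $K$} is a function
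\[
c(\tau)\prod_{s=1}^K\frac{1-q^{m_s}\tau^{a_s}}{1-q^{m_s}\tau^{b_s}},\qquad
m_s,a_s,b_s\in\mathbb Z,\quad m_s\ne0,\quad c\in\mathbb Q(\tau),\quad c(1)=1.
\]
Any monomial times a quotient of products of binomials $1\pm q^rt^s$ has this form for some $K$, provided that it equals $1$ at $t=q$.

Let $\mathfrak l_k$, $1\le k\le n$, be the maximal Levi subalgebra of type $\mathfrak{gl}_k\times C_{n-k}$ or $\mathfrak{gl}_k\times D_{n-k}$, where $k\ne n-1$ in type $D_n$. Expand the Macdonald polynomial of weight $\lambda$ as $\sum_\omega c_{\lambda\omega}P^{\mathfrak l_k}_\omega$ in those of $\mathfrak l_k$. Let $N_{\lambda\omega}$ be the corresponding multiplicity for characters. It counts the $\mathfrak l_k$-highest Kashiwara--Nakashima tableaux of shape $\lambda$ and weight $\omega$.

\begin{dfn}\label{fact}
The branching to $\mathfrak l_k$ is \emph{factorized} on a set of diagrams if, for $\lambda$ in this set,
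\begin{itemize}\itemsep=0pt
\item[(a)] each $c_{\lambda\omega}$ is a sum of $N_{\lambda\omega}$ product weights;
\item[(b)] the quotient of a term of $c_{\lambda\omega}$ by a term of $c_{\lambda\omega'}$ has length bounded in terms of $n$, $N_{\lambda\omega}$, $N_{\lambda\omega'}$ and $\omega-\omega'$ alone.
\end{itemize}
\end{dfn}

Condition (b) reflects the fact that a $q$-shifted factorial changes by boundedly many binomials when its arguments move by a bounded amount. The formulas \cite[(1.1), (1.2)]{FHNSS} and Theorem~\ref{mainC} come from factorized branchings to $\mathfrak l_1$. The formula \cite[(1.3)]{FHNSS}, at $T=t$ or $t^2/q$, and Theorem~\ref{mainD} come from factorized branchings to $\mathfrak l_n$.

\begin{thm}\label{mainN}
\begin{itemize}\itemsep=0pt
\item[$(i)$] Let $n\ge3$. In type $D_n$, and in type $C_n$ with $T=t^2/q$, the branching to $\mathfrak l_1$ is not factorized on two-row diagrams. In type $C_n$ with $T=t$ it is not factorized on three-row diagrams.
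\item[$(ii)$] Consider type $D_n$ with $n\ge4$, or type $C_n$ with $n\ge5$ and $T\in\{t,t^2/q\}$. There is no $k$ for which the branching to $\mathfrak l_k$ is factorized on the diagrams with at most three rows.
\end{itemize}
\end{thm}

\begin{rem}
Part (i) explains the choice of $\mathfrak l_n$ in Theorem~\ref{mainD} and of $T=t$ in Theorem~\ref{mainC}. We do not obtain a two-row formula for general $T$. Theorem~\ref{mainN} does not exclude formulas which violate (b), or which are compatible with no maximal Levi subalgebra.
\end{rem}

For arbitrary diagrams there are the alcove walk formula of Ram and Yip \cite{RY}, its compressions by Colmenarejo, Gagnon and Ram \cite{CGR}, and the branching formula of van Diejen and Emsiz \cite{DE}. In general these have many more products than there are tableaux. Rectangles with $n$ rows have factorized expansions in type $A$ polynomials by Rains and Warnaar \cite{RW}. One-column diagrams were treated by Hoshino and Shiraishi \cite{HS}, who also made conjectures on the eigenfunctions of type $C_n$ at $T=t$.

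We use the formula of \cite{DE} and the kernel identities of Komori, Noumi and Shiraishi \cite{KNS}, which were applied to one row in \cite{HNS}. Our continuation argument follows Rains' construction of virtual Koornwinder polynomials \cite{Ra}. Comparing two expansions of one kernel is a $(q,t)$-version of see-saw reciprocity for dual pairs.

The plan of the paper is as follows. Sections~\ref{s2} and~\ref{s3} establish the expansions needed for type $D_n$, and Theorem~\ref{mainD} is proved in Section~\ref{s4}. Section~\ref{s5} transforms the branching polynomial for two strings, which gives Theorem~\ref{mainC} in Section~\ref{s6}. Theorem~\ref{mainN} is proved in Section~\ref{s7}.

Throughout, $q$ and $t=q^\kappa$ are generic, $(A;q)_k=\prod_{r=0}^{k-1}(1-q^rA)$, and $\langle x;y\rangle=x+x^{-1}-y-y^{-1}$. For a vector $\gamma$, we write $|\gamma|$ for the sum of its entries and $\gamma+g$ for $\gamma+(g,\dots,g)$. We often use
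\begin{gather}\label{rules}
[A]_{k+l}=[A]_k[q^kA]_l,\qquad [A]_k[tq^{-k}/A]_k=1.
\end{gather}

\section{Transformation formula I}\label{s2}

In this section we expand two kernel functions in asymptotically free eigenfunctions.

Consider the operator $\mathcal D^T_y$ of \eqref{op} in $y=(y_1,\dots,y_k)$. Its coefficients are power series in $y_2/y_1,\dots,y_k/y_{k-1}$ and $y_1^2$. For $T=1$ we use $y_1y_2$ in place of $y_1^2$. Then
\[
\mathcal D^T_yy^\gamma=\chi^T(\gamma)y^\gamma+\text{higher terms},\qquad
\chi^T(\gamma)=\sum_{j=1}^k\langle Tt^{j-1}q^{-\gamma_j};Tt^{j-1}\rangle .
\]
Let $f^T_\gamma(y)=y^\gamma(1+\cdots)$ be the formal eigenfunction with eigenvalue $\chi^T(\gamma)$. Its coefficients are determined recursively. They are rational in the $q^{\gamma_j}$, and the denominators are products of differences $\chi^T(\gamma+\beta)-\chi^T(\gamma)$. In the same way, the type $A$ operator $D_u$ in four variables has an eigenfunction $f^A_\Lambda(u)=u^\Lambda(1+\cdots)$, a series in $u_2/u_1,u_3/u_2,u_4/u_3$. For all exponents used below, comparing powers of $t$ shows that the denominators do not vanish.

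For a fixed partition $\lambda$ and a large integer $N$, uniqueness shows that $f^T_{\lambda-N}$ is the Macdonald polynomial with extreme monomial $y^{\lambda-N}$. It is of type $C_k$, or of type $D_k$ when $T=1$. Likewise $f^A_\Lambda=P_\Lambda$ for dominant $\Lambda\in\mathbb Z^4$. If an identity among these polynomials holds for all large even $N$ and is coefficientwise rational in $q^{-N}$, it remains true under $q^{-N}\to t^n$. We call this \emph{continuation}.

Set
\begin{gather}\label{cauchy}
\Pi(x;y)=\prod_{i,j}\frac{((qt)^{1/2}x_iy_j;q)_\infty}{((q/t)^{1/2}x_iy_j;q)_\infty}=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y).
\end{gather}
The second equality is Macdonald's Cauchy identity with rescaled variables. The next proposition is a version of the Cauchy identity in \cite{Ra}.

\begin{prp}\label{kerC}
Let $T=t$ and $2\le k\le n+1$, or let $T=1$, $k=2$ and $n\ge4$. We have
\begin{gather}\label{KC}
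(y_1\cdots y_k)^{n\kappa}\,\Pi(x;y)\Pi(x^{-1};y)=\sum_{\ell(\lambda)\le\min(n,k)}b_\lambda P^{(C_n)}_\lambda(x;q,t,T)\,f^{t/T}_{\lambda+n\kappa}(y).
\end{gather}
\end{prp}

\begin{proof}
By \cite[Theorem~2.5]{KNS}, the operator $\mathcal D^T_x-\mathcal D^{t/T}_y$ multiplies the l.h.s.\ by a constant. Write the l.h.s.\ as $\sum_\lambda P^{(C_n)}_\lambda(x)h_\lambda(y)$. The series $h_0$ begins with $(y_1\cdots y_k)^{n\kappa}$, which fixes the constant. Thus $h_\lambda$ has eigenvalue $E_\lambda+\chi^{t/T}(n\kappa)$, with $E_\lambda$ as in \eqref{eig}.

Suppose that $h_\lambda\neq0$. Among its monomials of lowest degree let $y^{\nu+n\kappa}$ be the lexicographically largest. Its coefficient in the eigenvalue equation gives
\[
\sum_{j=1}^k\langle Tt^{n-j}q^{\nu_j};Tt^{n-j}\rangle=\sum_{j=1}^n\langle Tt^{n-j}q^{\lambda_j};Tt^{n-j}\rangle .
\]
Comparing powers of $t$ and using $\nu_k\ge0$, we get $\nu=\lambda$. In particular $\ell(\lambda)\le k$. Let $c_\lambda$ be the coefficient of this monomial. The same argument shows that $h_\lambda-c_\lambda f^{t/T}_{\lambda+n\kappa}$ vanishes.

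Finally, remove the factor $(y_1\cdots y_k)^{n\kappa}$ and keep the terms whose degrees in $x$ and in $y$ are equal. The l.h.s.\ gives $\Pi(x;y)$. The top degree part of $P^{(C_n)}_\lambda$ is $P_\lambda$, so \eqref{cauchy} gives $c_\lambda=b_\lambda$.
\end{proof}

\begin{prp}\label{kerA}
Let $n\ge4$, $y=(y_1,y_2)$, $y'=(y'_1,y'_2)$ and $u=(1/y_2',1/y_1',y_1,y_2)$. We have
\begin{gather}\label{KA}
(y_1y_2y_1'y_2')^{n\kappa/2}\,\Pi(x;y)\Pi(x^{-1};y')=\sum_{\ell(\alpha),\ell(\beta)\le2}b_\alpha b_\beta P_{(\alpha;\beta)}(x)f^A_{\Lambda(\alpha,\beta)}(u),
\end{gather}
where $\Lambda(\alpha,\beta)=(-\beta_2,-\beta_1,\alpha_1,\alpha_2)+\frac{n\kappa}2(-1,-1,1,1)$.
\end{prp}

\begin{proof}
Denote the l.h.s.\ by $\Xi$ and put $\Pi=\Pi(x;u)$. A direct calculation gives
\[
T_{q,x_i}\Xi/\Xi=t^2\,T_{q,x_i}\Pi/\Pi,\qquad T_{q,u_j}\Xi/\Xi=t^{n/2}\,T_{q,u_j}\Pi/\Pi .
\]
By \eqref{cauchy}, $D_x-t^{n-4}D_u$ multiplies $\Pi$ by a constant. Hence $D_x-t^{n/2-2}D_u$ multiplies $\Xi$ by a constant.

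Write $\Xi=\sum_\rho P_\rho(x)h_\rho$, over dominant $\rho\in\mathbb Z^n$, and argue as before. Up to the prefactor, the first monomial $y^\alpha y'^\beta$ of a nonzero $h_\rho$ satisfies
\[
q^{\alpha_1}t^{n-1}+q^{\alpha_2}t^{n-2}+\sum_{r=2}^{n-3}t^r+q^{-\beta_2}t+q^{-\beta_1}=\sum_{i=1}^nq^{\rho_i}t^{n-i}.
\]
Therefore $\rho=(\alpha;\beta)$, and $h_\rho$ is a multiple of $f^A_{\Lambda(\alpha,\beta)}$.

Give degree $1$ to $x_1,x_2,x_{n-1}^{-1},x_n^{-1}$ and degree $0$ to the other $x_i$. The top part of $P_{(\alpha;\beta)}$ is then $P_\alpha(x_1,x_2)P_\beta(x_{n-1}^{-1},x_n^{-1})$. Keeping the terms of equal degree in $x$ and in $(y,y')$, we see from \eqref{cauchy} that the multiple is $b_\alpha b_\beta$.
\end{proof}

\section{Transformation formula II}\label{s3}

In this section we restrict the polynomials of type $A_3$ to type $C_2$. That the coefficients factorize also follows from Rains' branching rule \cite[Section~5]{Ra}, through $A_3=D_3$ and $C_2=B_2$. We derive the form that we need from Proposition~\ref{kerC}.

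\begin{prp}\label{fold}
For dominant $\Lambda\in\mathbb Z^4$ set $l_r=\Lambda_r-\Lambda_{r+1}$ and $l=l_1+l_2+l_3$. We have
\begin{gather}
P_\Lambda(x_1,x_2,x_2^{-1},x_1^{-1})=\sum_{i=0}^{\min(l_1,l_3)}\sum_{j=0}^{l_2}c_{ij}(\Lambda)\,P^{(C_2)}_{(l-i-j,\,l_2+i-j)}(x;q,t,t),\nonumber\\
c_{ij}(\Lambda)=R_i(l_1,l_3)\,
\frac{[t]_j[q^{-l_2}]_j[t^{-1}q^{-l_1-l_2}]_j[t^{-1}q^{-l_2-l_3}]_j[t^{-2}q^{-l}]_j}
{[t^{-1}q^{-l_2-i}]_j[t^{-2}q^{i-l}]_j[t^{-3}q^{j-l-l_2}]_j}.\label{cij}
\end{gather}
\end{prp}

\begin{proof}
We may assume $\Lambda_4=0$. By \eqref{cauchy} and \eqref{KC} with $n=2$, $k=3$, $T=t$,
\begin{gather}\label{two}
(y_1y_2y_3)^{2\kappa}\sum_{\ell(\Lambda)\le3}b_\Lambda P_\Lambda(x,x^{-1})P_\Lambda(y)=\sum_{\mu=(\mu_1,\mu_2,0)}b_\mu P^{(C_2)}_\mu(x)f^1_{\mu+2\kappa}(y).
\end{gather}
The ratios of the four quantities $y_1,y_2,y_3,y_1y_2y_3$ are the roots of $D_3$. Hence for a large negative integer $g$ and $\nu=|\mu|+2g$ we have
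\begin{align*}
f^1_{\mu+g}(y)&=(y_1y_2y_3)^{-|\mu|-g}P_{(\mu,\nu)}(y_1,y_2,y_3,y_1y_2y_3)\\
&=\sum_{\theta}\psi_{(\mu,\nu)/(\mu-\theta)}\,(y_1y_2y_3)^{g+|\theta|}P_{\mu-\theta}(y),
\end{align*}
by Macdonald's branching rule. By continuation the last expression is valid for $g=2\kappa$, that is, for $q^\nu=t^4q^{|\mu|}$. The range is then $0\le\theta_1\le\mu_1-\mu_2$, $0\le\theta_2\le\mu_2$, $\theta_3\ge0$.

Take the coefficient of $P_\Lambda(y)$ in \eqref{two}. The solutions of $\Lambda=\mu-\theta+|\theta|$ are
\[
\theta=(l_3-i,i,j),\qquad \mu=(l-i-j,l_2+i-j,0),
\]
with $i,j$ in the stated range. Thus $c_{ij}=\psi\, b_\mu/b_\Lambda$, where by \eqref{psi} and \eqref{rules}
\begin{gather*}
\psi=\frac{[t]_{\theta_1}[t^2q^{l_1}]_{\theta_1}[t^3q^{l_1+l_2}]_{\theta_1}[t^2q^{\mu_2}]_{\theta_1}}{[tq^{l_1-i}]_{\theta_1}[t^2q^{l_1+l_2-j}]_{\theta_1}}\cdot
\frac{[t]_i[t^2q^{l_2}]_i[t^3q^{\mu_1}]_i}{[tq^{l_2-j}]_i}\cdot[t]_j[t^4q^{|\mu|}]_j,\\
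\frac{b_\mu}{b_\Lambda}=\frac{[t]_{\mu_1-\mu_2}[t]_{\mu_2}[t^2q^{\mu_1-\mu_2}]_{\mu_2}}
{[t]_{l_1}[t]_{l_2}[t]_{l_3}[t^2q^{l_1}]_{l_2}[t^2q^{l_2}]_{l_3}[t^3q^{l_1+l_2}]_{l_3}}.
\end{gather*}
Writing each $[t^sq^m]_k$ as $[t^s]_{m+k}/[t^s]_m$ and cancelling, we obtain
\[
c_{ij}=R_i(l_1,l_3)\frac{[t]_j[t^2q^{l_2+i-j}]_j[t^3q^{l-i-j}]_j[t^4q^{l+l_2-2j}]_j}
{[tq^{l_2-j}]_j[t^2q^{l_1+l_2-j}]_j[t^2q^{l_2+l_3-j}]_j[t^3q^{l-j}]_j}.
\]
The second rule in \eqref{rules} turns this into \eqref{cij}.
\end{proof}

\section{Tableau formulas for Macdonald polynomials of type $D_n$}\label{s4}

\begin{thm}\label{DtoA}
For $n\ge4$ and $\lambda=(\lambda_1,\lambda_2)$ we have
$P^{(D_n)}_\lambda(x;q,t)=\sum_{\alpha,\beta}C^\lambda_{\alpha\beta}P_{(\alpha;\beta)}(x)$,
where the range of summation is \eqref{range}.
\end{thm}

\begin{proof}
Apply Proposition~\ref{fold} to $\Lambda(\alpha,\beta)$ with $n\kappa$ replaced by $-N$, and continue. Since $l_1=\beta_1-\beta_2$ and $l_3=\alpha_1-\alpha_2$, we get
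\[
f^A_{\Lambda(\alpha,\beta)}(1/y_2,1/y_1,y_1,y_2)=\sum_{i,j}c_{ij}(\Lambda(\alpha,\beta))\,f^t_{\lambda+n\kappa}(y),
\]
with $i$, $j$ and $\lambda$ as in \eqref{range}. Each monomial receives only finitely many contributions.

Put $y'=y$ in \eqref{KA}. Its l.h.s.\ becomes that of \eqref{KC} with $T=1$ and $k=2$. The series $f^t_{\lambda+n\kappa}$ have distinct first monomials, so we may compare their coefficients:
\[
b_\lambda P^{(D_n)}_\lambda(x)=\sum_{\alpha,\beta}b_\alpha b_\beta\,c_{ij}(\Lambda(\alpha,\beta))P_{(\alpha;\beta)}(x).
\]
It remains to substitute $q^{-l_2}=t^nq^{\alpha_1+\beta_1}$ and $q^{-l}=t^nq^{\alpha_2+\beta_2}$ in \eqref{cij}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainD}]
Expand each $P_{(\alpha;\beta)}$ in Theorem~\ref{DtoA} by iterating \eqref{brA}.
\end{proof}

\begin{rem}\label{remKN}
At $t=q$, Theorem~\ref{DtoA} says that the crystal of Kashiwara--Nakashima tableaux of shape $\lambda$ splits into the $\mathfrak{gl}_n$ crystals of highest weights $(\alpha;\beta)$, each occurring once. The unique crystal isomorphism matches the tableaux with the terms of Theorem~\ref{mainD}.
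\end{rem}

\begin{rem}\label{remone}
For $\lambda=(r)$ we have $i=j=0$, and the rows of a pattern have the form $(a,0,\dots,0,-a')$, with $aa'=0$ in the row of length one. For a step from length $m$ to length $m-1$, from $(a,a')$ to $(c,c')=(a-\theta,a'-\bar\theta)$, formula \eqref{psi} gives
\[
\frac{[t]_a[t]_{a'}}{[t]_c[t]_{c'}}\,\psi=[t]_\theta[t]_{\bar\theta}\frac{[X]_{\bar\theta}}{[q^\theta X]_{\bar\theta}},\qquad X=t^{m-1}q^{c+c'}.
\]
These are the factors of \cite[(1.2)]{FHNSS}, with the variables in reverse order.
\end{rem}

\section{Transformation formula III}\label{s5}

\subsection{The branching polynomial}

We recall the formula of van Diejen and Emsiz for type $C_n$. Set
\[
v(z)=q^{-1/2}\frac{1-qz}{1-z},\qquad v_0(z)=\frac{(1-T\tau^{-1/2}z)(1+\tau^{1/2}z)}{T^{1/2}(1-z^2)},
\]
and
\begin{gather}
U(x;z_1,\dots,z_m)=\sum_{p=0}^mU^{(m)}_p\prod_{r=0}^{m-p-1}\langle x;q^rT^{1/2}\rangle,\label{U}\\
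U^{(m)}_p=\sum_{\substack{I\subset\{1,\dots,m\},\ |I|=p\\ s_i=z_i^{\pm1}\ (i\in I)}}\ \prod_{i\in I}v_0(s_i)\prod_{\substack{i,j\in I\\ i<j}}v(s_is_j)\,v\Bigl(\frac1{ts_is_j}\Bigr)\prod_{i\in I,\ k\notin I}v(s_iz_k)v(s_i/z_k).\nonumber
\end{gather}

\begin{prp}[{\cite[Theorem~1]{DE}}]\label{vDE}
Put $d_j=\lambda_j'-\mu_j'$ and $z_j=T\tau^{-1/2}q^{j-1}t^{n-1-\mu'_j}$. We have
\[
P^{(C_n)}_\lambda(x_1,\dots,x_n)=\sum_\mu V_{\lambda/\mu}\,U\bigl(x_n;(z_j)_{d_j=1}\bigr)P^{(C_{n-1})}_\mu(x_1,\dots,x_{n-1}),
\]
over the partitions $\mu$ with $\ell(\mu)<n$ and all $d_j\in\{0,1,2\}$. Here $V_{\lambda/\mu}$ is given by \eqref{V}, with the factor for $d_j=2$ replaced by $v_0(1/z_j)v_0(z_j/t)$. For $T=t$ this is exactly \eqref{V} with $l=n$.
\end{prp}

We explain the change of notation. In \cite{DE} the coefficients are Pieri coefficients, with $q$ and $t$ interchanged, for the shift $z_j\to t^{1-d_j}z_j$. The dual parameters are $T\tau^{-1/2},-\tau^{1/2},\pm t^{1/2}$. Each coefficient is the product of $U_p^{(m)}$, a factor $V_{\epsilon J}$, and a ratio of principal specializations. The last two are products over the monomials $s=z_k/z_j$ and $s=z_jz_k$, for $j<k$, and $s=z_j$. Suppose that the shift multiplies $s$ by $t^{-e}$. The factors belonging to $s$ cancel if $e\le0$. Otherwise they give $\prod_{0\le r<e}v(t^r/s)v(s/t^{r+1})=G_e(s)$, with $v_0$ in place of $v$ when $s=z_j$.

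The important point is that $U$ depends on $\lambda/\mu$ only through its strings.

\subsection{The case of two strings}

Set
\[
\varphi(A;u)=\sum_{k\ge0}[t]_k[A]_ku^k,\qquad
p_r(x)=x^r\varphi(q^{-r};x^{-2})=\sum_{\theta+\bar\theta=r}\frac{[t]_\theta[t]_{\bar\theta}}{[t]_r}x^{\theta-\bar\theta}.
\]
Thus $p_r=P^{(C_1)}_{(r)}(x;q,t,t)$ is the monic Rogers polynomial. Rogers' linearization formula \cite[Section~8.5]{GR} reads $p_ap_{a'}=\sum_{i=0}^{\min(a,a')}R_i(a,a')p_{a+a'-2i}$. By \eqref{rules}, it is the case $A=q^{-a}$, $B=q^{-a'}$ of
\begin{gather}\label{rogers}
\varphi(A;u)\varphi(B;u)=\sum_{i\ge0}\frac{[t]_i[A]_i[B]_i}{[q^iAB/t]_i}\,u^i\varphi(q^{2i}AB;u).
\end{gather}
The coefficients are rational in $A$ and $B$, so \eqref{rogers} holds in general.

\begin{thm}\label{twostr}
Let $T=t$. As rational functions of $z$ and $z'$, we have
\[
U(x;z,qz,\dots,q^{a-1}z,\,z',qz',\dots,q^{a'-1}z')=\sum_{i=0}^{\min(a,a')}B_i(a,a';z,z')\,p_{a+a'-2i}(x).
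\]
\end{thm}

\begin{proof}
Since $D_2=A_1\times A_1$, continuation gives
\[
f^1_\gamma(y_1,y_2)=y^\gamma\varphi(q^{\gamma_2-\gamma_1};y_2/y_1)\,\varphi(q^{\gamma_1+\gamma_2};y_1y_2).
\]
Fix $n\ge3$ and take $T=t$, $k=2$ in \eqref{KC}. The kernel for $x_1,\dots,x_n$ is the product of the kernels for $x_1,\dots,x_{n-1}$ and for $x_n$. Expand $f^1_{\mu+(n-1)\kappa}f^1_{(r,0)+\kappa}$ by applying \eqref{rogers} in $y_2/y_1$ and in $y_1y_2$. We find that the coefficient of $P^{(C_{n-1})}_\mu p_r(x_n)$ in $P^{(C_n)}_\lambda$ is
\begin{gather}\label{coef}
\frac{b_\mu[t]_r}{b_\lambda}R_j(d,r)\frac{[t]_i[t^{2n-2}q^{|\mu|}]_i[t^2q^r]_i}{[t^{2n-1}q^{|\mu|+r+i}]_i}.
\end{gather}
Here $d=\mu_1-\mu_2$, $\lambda=\mu+(r-j+i,j+i)$, $0\le j\le\min(d,r)$ and $i\ge0$.

Take $\lambda=\mu+(a,a')$ with $d\ge a'$. Then $\lambda/\mu$ consists of strings of lengths $a$ and $a'$, with
\begin{gather}\label{pts}
z=(qt)^{1/2}q^{\mu_1}t^{n-1},\qquad z'=(qt)^{1/2}q^{\mu_2}t^{n-2}.
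\end{gather}
Also $j=a'-i$, $r=a+a'-2i$ and $0\le i\le\min(a,a')$. Dividing \eqref{coef} by its value at $i=0$ gives
\[
R_i(a,a')\frac{[tq^{d-a'}]_i[t^{2n-2}q^{|\mu|}]_i}{[t^2q^{d+a-i}]_i[t^{2n-1}q^{|\mu|+a+a'-i}]_i}=B_i(a,a';z,z').
\]
Since $U$ is monic in $x$, Proposition~\ref{vDE} proves the identity at the points \eqref{pts}. These points are Zariski dense as $\mu$ varies.
\end{proof}

\section{Tableau formulas for Macdonald polynomials of type $C_n$}\label{s6}

\begin{proof}[Proof of Theorem~\ref{mainC}]
A string of $\nu/\mu$ in row $r$ forces $\nu_r>\nu_{r+1}$. Three strings would therefore give $\nu\supset(3,2,1)$. Hence at most two strings occur at each step when we iterate Proposition~\ref{vDE}, and Theorem~\ref{twostr} evaluates every $U$. It remains to label the terms.

In a semi-standard filling of $\nu/\mu$ by $l$ and $\bar l$, the columns with two boxes are forced. The filling is determined by the number $e\in\{0,\dots,a\}$ of $l$'s in the upper string and the number $e'\in\{0,\dots,a'\}$ of $\bar l$'s in the lower string. Both can be chosen freely. By definition,
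\[
i=\min(e,e'),\qquad \theta=e-e'+a'-i,\qquad \bar\theta=a+a'-2i-\theta .
\]
For fixed $i$, the difference $e-e'$ takes each value from $i-a'$ to $a-i$ once. So $\theta$ takes each value from $0$ to $a+a'-2i$ once. The fillings thus correspond to the monomials of the polynomials $p_{a+a'-2i}(x_l)$ in Theorem~\ref{twostr}, and the corresponding term of $V_{\nu/\mu}U$ is $\phi_l(Y)$.
\end{proof}

\begin{rem}
The same proof covers $n=3$ when $\lambda_1=\lambda_2$ or $\lambda_2=\lambda_3$. So the formula holds for all weights of $C_2$ and all non-regular weights of $C_3$. Condition (b) of Definition~\ref{fact} holds because the factors $G_p$ in \eqref{V} telescope along each run of equal columns.
\end{rem}

\section{The obstruction for three rows}\label{s7}

We prove Theorem~\ref{mainN} by studying one coefficient of $U$. In this section $T\in\{t,1,t^2/q\}$. We put $\iota=0$ for $T=t$ and $\iota=1$ otherwise.

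\subsection{The second coefficient of the branching polynomial}

Set
\[
H(s)=\frac{1-s/\tau}{1-s},\qquad S(\xi_1,\dots,\xi_M)=\sum_{i=1}^M\prod_{j\ne i}\frac{1-\tau\xi_i/\xi_j}{1-\xi_i/\xi_j}H(\xi_i\xi_j).
\]
By symmetry $S$ has no poles at $\xi_i=\xi_j$. Its poles at $\xi_i\xi_j=1$ are simple, and
\begin{gather}\label{resS}
(1-\xi_1\xi_2)S\big|_{\xi_1\xi_2=1}=(1-\tau^{-1})(1+\tau)\prod_{k\ge3}\tau H(\xi_1\xi_k)H(\xi_2\xi_k).
\end{gather}
Two variables with $\xi_i\xi_j=\tau$ can be deleted from $S$: their own terms vanish, and their factors in the other terms cancel.

\begin{prp}\label{second}
Let $\xi$ consist of the $2m$ quantities $t^{1/2}z_i^{\pm1}$, together with $q^{-1/2}$ if $\iota=1$. The coefficient of $x^{m-2}$ in $U(x;z_1,\dots,z_m)$ is
\begin{gather}\label{F}
\frac{1-t}{1-q}\cdot\frac{S(\xi)-\iota}{1+\tau}.
\end{gather}
\end{prp}

\begin{proof}
We use induction on $m$. Both sides vanish for $m=0$. Both are invariant under permutations and inversions of the $z_i$, so the simple poles at $z_i=z_j^{\pm1}$ and $z_i^2=1$ cancel. For $\iota=1$ the pole of $S$ at $\tau^{1/2}z_i^{\pm1}=1$ is absent, because \eqref{resS} then contains $H(\tau)=0$.

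There remain simple poles at $tz_i^{\pm1}z_j^{\pm1}=1$. In the coefficient of $x^{m-2}$, only one term of $U^{(m)}_2$ is singular at $tz_1z_2=1$. On this divisor we have
\begin{gather*}
(1-tz_1z_2)\,v(z_1z_2)\,v\Bigl(\frac1{tz_1z_2}\Bigr)=(\tau-1)H(t),\qquad H(t)=\frac{1-q}{1-t},\\
\prod_{c=z_k^{\pm1}}v(z_1c)v(z_2c)=\prod_{c=z_k^{\pm1}}\tau H(tz_1c)H(tz_2c),\\
v_0(z_1)v_0(z_2)=\tau H(tz_1/z_2)H(tz_2/z_1)\bigl(\tau H(\tau^{1/2}z_1)H(\tau^{1/2}z_2)\bigr)^\iota .
\end{gather*}
By \eqref{resS} the residues agree. Hence the difference of the two sides is a Laurent polynomial.

Let $z_m\to\infty$ or $z_m\to0$. Then
\[
U_p^{(m)}\to U_p^{(m-1)}+(q^{m-p}T^{1/2}+q^{p-m}T^{-1/2})U^{(m-1)}_{p-1},
\]
so $U\to(x+x^{-1})U(x;z_1,\dots,z_{m-1})$. Thus the coefficient tends to that for $m-1$, plus $1$. In $S$, the two terms belonging to $z_m^{\pm1}$ tend to $\tau H(t)$ and $H(t)$, and the others tend to the terms for $m-1$. So \eqref{F} behaves in the same way. By induction the difference tends to zero at both ends, and therefore vanishes.
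\end{proof}

\subsection{A rational function which is not a short sum of products}

Let $M\in\{5,6\}$, $N=M-3$ and $\iota=M-2N$. Put $\xi_i=\exp(hw_i)$ and $\tau=\exp(h\epsilon)$. As $h\to0$, the function $(S-\iota)/(1+\tau)$ tends to
\[
\Psi(w,\epsilon)=\frac12\Biggl(\sum_{i=1}^M\prod_{j\ne i}\frac{w_i^2-(w_j-\epsilon)^2}{w_i^2-w_j^2}-\iota\Biggr).
\]
We regard the forms $e_{ij}=w_i+w_j$ as the \emph{edges} of the complete graph on $M$ vertices. The only poles of $\Psi$ are simple poles along the edges. By \eqref{resS},
\begin{gather}\label{resP}
\Psi|_{\epsilon=0}=N,\qquad e\Psi|_{e=0}=-\epsilon\prod_{e'\text{ adjacent to }e}(1-\epsilon/e').
\end{gather}

\begin{thm}\label{nodec}
There is no identity $\Psi=\Psi_1+\dots+\Psi_N$ in which each $\Psi_k$ is a finite product of factors $(1-c\epsilon/\ell)^{\pm1}$, with $c\in\mathbb R$ and $\ell$ a nonzero real linear form in $w$.
\end{thm}

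Suppose that there is one. Choose one form $\ell$ on each line, including the edges, and define vectors $\mathbf a_\ell=(a_{\ell,k})_k\in\mathbb R^N$ by
\[
\Psi_k=1-\epsilon\sum_\ell a_{\ell,k}/\ell+O(\epsilon^2).
\]

\begin{lem}\label{local}
Let $\ell_1,\dots,\ell_r$ be independent forms such that every edge in their span $W$ is one of the $\ell_i$. Expand in the region $|\epsilon|\ll|\ell_1|\ll\dots\ll|\ell_r|$, and let $c_{i,k}$ be the coefficient of $1/\ell_i$ in $\sum_{\ell\in W}a_{\ell,k}/\ell$. If the edges in $W$ are pairwise disjoint, then
\[
\sum_{k=1}^N\prod_{i=1}^r(1-c_{i,k}\zeta_i)=N-\sum_{\ell_i\text{ an edge}}\zeta_i
\]
as polynomials in $\zeta$. If $r=2$ and $\ell_1,\ell_2$ are adjacent edges, the same holds with $\zeta_1\zeta_2$ added on the right.
\end{lem}

\begin{proof}
Let $w^0$ be a generic point at which $W$ vanishes. Substitute $(w^0+hw,h\epsilon)$ for $(w,\epsilon)$ and let $h\to0$. Then $\Psi_k$ tends to the product $\Psi_k^W$ of its factors with $\ell\in W$. So $\Psi$ has a limit $\Psi^W$.

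Let $Q$ be the product of the edges in $W$. The function $Q\Psi$ is regular at $(w^0,0)$, so $Q\Psi^W$ is the homogeneous part of degree $\deg Q$ of its Taylor series. Its restrictions to the edges determine it up to a constant multiple of $Q$, and its restriction to $\epsilon=0$ fixes that multiple. By \eqref{resP} we get $\Psi^W=N-\sum_{e\in W}\epsilon/e$ in the first case. In the second case there is the additional term $\epsilon^2/\ell_1\ell_2$.

Now expand $\sum_k\Psi^W_k=\Psi^W$ and keep the squarefree monomials in $\zeta_i=\epsilon/\ell_i$. Consider a product of fractions $\epsilon/\ell$ that contributes to such a monomial. The exponent of $\ell_r$ is at least $-1$. Hence at most one of the forms involves $\ell_r$, and only its leading term is used. Remove that form and repeat with $\ell_{r-1}$, and so on. It follows that $\Psi^W_k$ contributes $\prod_i(1-c_{i,k}\zeta_i)$.
\end{proof}

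\begin{lem}\label{forms}
Let $\ell=\sum g_iw_i$, with $g_6=0$ if $M=5$. If $\mathbf a_\ell\ne0$, then $(g_1,\dots,g_6)$ is a permutation of a vector $(a,a,a,a,b,b)$.
\end{lem}

\begin{proof}
Take a perfect matching of $\{1,\dots,6\}$, and let $e_1,\dots,e_N$ be its edges inside $\{1,\dots,M\}$. Suppose that $\ell,e_1,\dots,e_N$ are independent and that their span contains no further edge. Apply Lemma~\ref{local} with $\ell$ first, and separate the two powers of the variable belonging to $\ell$. This gives products $\Theta_k=\prod_{i=1}^N(1-c_{i,k}\zeta_i)$ with
\[
\sum_k\Theta_k=N-\zeta_1-\dots-\zeta_N,\qquad \sum_ka_{\ell,k}\Theta_k=0.
\]
So $N-\sum\zeta_i$ is a linear combination of $N-1$ such products. For $N=2$ this is false. For $N=3$, the coefficients of $1$ and of $\zeta_3$ would show that the span of $1$ and $\zeta_1+\zeta_2$ has a basis of products $(1-c\zeta_1)(1-c'\zeta_2)$. But the only such product in this span is $1$.

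Therefore, modulo $e_1,\dots,e_N$, the form $\ell$ is zero or proportional to another edge. The class of a form is given by the three differences $g_i-g_j$ over the matched pairs. For another edge, exactly two of them are nonzero. Hence for every perfect matching, the number of nonzero differences for $\ell$ is $0$ or $2$.

If no value occurred four times among the $g_i$, we could sort them and match the $i$th with the $(i+3)$rd. This would give three nonzero differences. So four of the $g_i$ are equal. Matching these among themselves shows that the other two are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nodec}]
Let $\mathbf 1=(1,\dots,1)\in\mathbb R^N$. By \eqref{resP}, $\mathbf a_e\cdot\mathbf 1=1$ for every edge $e$. By Lemma~\ref{forms}, the span of two adjacent edges $e,e'$ contains no other $\ell$ with $\mathbf a_\ell\ne0$. Lemma~\ref{local} then gives $\mathbf a_e\cdot\mathbf a_{e'}=1$.

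Fix a vertex. The vector $\mathbf 1$ and the $\mathbf a_e$ of the edges at this vertex are $N+3$ vectors in $\mathbb R^N$ with pairwise scalar products $1$. Their Gram matrix minus the all-ones matrix is diagonal, of rank at most $N+1$. So one of them, say $\mathbf u$, is a unit vector. The differences between the others and $\mathbf u$ are orthogonal to $\mathbf u$ and to each other. Hence at most $N-1$ of the vectors differ from $\mathbf u$, and $\mathbf 1$ is one of these. Thus at each vertex at most $N-2\le1$ edges have $|\mathbf a_e|\ne1$.

These exceptional edges form a matching, which is empty for $M=5$. After renumbering, they lie among $e_{13},e_{25},e_{46}$. Two real unit vectors with scalar product $1$ are equal. Hence
\[
\mathbf a_{e_{15}}=\mathbf a_{e_{12}}=\mathbf a_{e_{23}}=\mathbf a_{e_{34}}=\mathbf u,\qquad \mathbf u\cdot\mathbf u=1.
\]
Put $\ell=e_{12}+e_{34}$. By Lemma~\ref{forms}, the only forms that can occur in the span of $e_{12},e_{34}$ are $e_{12},e_{34},\ell$. The only ones in the span of $e_{15},\ell$ are $e_{15}$ and $\ell$. Apply Lemma~\ref{local} to $(e_{12},e_{34})$ and to $(e_{15},\ell)$. The coefficients of $\zeta_1\zeta_2$ give
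\[
\mathbf u\cdot(\mathbf u+\mathbf a_\ell)=0,\qquad \mathbf u\cdot\mathbf a_\ell=0 .
\]
This contradicts $\mathbf u\cdot\mathbf u=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainN}}

\begin{proof}[Proof of $(i)$]
Put $N=3-\iota$ and $M=2N+\iota$. Take $\lambda$ with $N$ rows and $\mu$ with two rows such that $\lambda_1>\mu_1>\lambda_2>\mu_2>\lambda_3$. The nonzero parts form a vector $p\in\mathbb Z^{M-1}$, which ranges over the lattice points of an open cone. The diagram $\lambda/\mu$ is a horizontal strip with $N$ strings.

In Proposition~\ref{second}, delete the pairs $t^{1/2}z_j$, $t^{1/2}/z_{j+1}$ inside each string; their product is $\tau$. The remaining $M$ variables are
\begin{gather}\label{ends}
Tt^{n-i}q^{\lambda_i-1/2},\quad T^{-1}t^{i+1-n}q^{-\mu_i-1/2}\quad(1\le i\le N),\qquad\text{and } q^{-1/2}\text{ if }\iota=1.
\end{gather}
The coefficients of $x_n^{|\lambda/\mu|}P_\mu$ and $x_n^{|\lambda/\mu|-2}P_\mu$ have multiplicities $1$ and $N$, as one sees at $t=q$. Their quotient is \eqref{F}.

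Suppose that the branching is factorized. Since $(1-t)/(1-q)$ is a product weight, there is a $K$ such that for every $p$
\begin{gather}\label{dec}
\frac{S-\iota}{1+\tau}=\sum_{k=1}^Nc_k(\tau)\prod_{s=1}^K\frac{1-q^{m_{ks}}\tau^{a_{ks}}}{1-q^{m_{ks}}\tau^{b_{ks}}},
\end{gather}
with data depending on $p$. We first show that the data can be chosen uniformly in $p$.

Clear denominators in \eqref{dec} and multiply out. We get a vanishing sum of powers of $q$ with coefficients in $\mathbb Q(\tau)$. The exponents belong to a fixed finite list of affine functions of $p$ and $m=(m_{ks})$. Recording which exponents coincide gives one of finitely many linear systems in $(p,m)$. Each system is solvable for $m$ either for all real $p$, or only for $p$ in a proper affine subspace.

Choose a lattice point $p^0$ of the cone outside all these proper subspaces. Its system has a solution $m(p)$, affine in $p$, which extends the given exponents at $p^0$. Keep $c_k,a_{ks},b_{ks}$ as they are at $p^0$. All cancellations persist, so \eqref{dec} holds for generic real $p$ with $m=m(p)$. No $m_{ks}(p)$ vanishes identically.

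Now put $q=\exp(h\delta)$, $\tau=\exp(h\epsilon)$, and write the variables \eqref{ends} as $\exp(hw_i)$. Modulo $\epsilon$, the first $M-1$ of the $w_i$ are $\pm\delta p_i$ plus multiples of $\delta$. The last is $-\delta/2$ or $(5/2-n)\delta$. Hence $(w,\epsilon)$ and $(\delta p,\delta,\epsilon)$ differ by an invertible linear map.

As $h\to0$, each fraction in \eqref{dec} tends to $(\delta m_{ks}(p)+a_{ks}\epsilon)/(\delta m_{ks}(p)+b_{ks}\epsilon)$. This has the form $(1-c\epsilon/\ell)/(1-c'\epsilon/\ell)$ with a nonzero real linear form $\ell$ in $w$. The limit of \eqref{dec} contradicts Theorem~\ref{nodec}.
\end{proof}

\begin{proof}[Proof of $(ii)$]
The case $k=1$ follows from (i). Let $k\ge2$. For pairs of variables $u$ and $u'$, write
\begin{gather}\label{LR}
P_\Lambda(u,u')=\sum_{\alpha,\beta}g^\Lambda_{\alpha\beta}P_\alpha(u)P_\beta(u').
\end{gather}
Under $D_3=A_3$, the weight $(\lambda_1,\lambda_2,0)$ becomes $\Lambda=(\lambda_1+\lambda_2,\lambda_1,\lambda_2,0)$, and the branching to $\mathfrak l_1$ becomes \eqref{LR}. By (i), the coefficients $g^\Lambda_{\alpha\beta}$ for these $\Lambda$ cannot satisfy (a) and (b). It suffices to find them among the branching coefficients of the three-row diagram $\Lambda$ in type $C_n$ or $D_n$.

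Let $u=(x_1,x_2)$. If $k\le n-2$, let $u'=(x_{k+1},x_{k+2})$. Otherwise $k\ge4$, and we let $u'=(x_{k-1}^{-1},x_k^{-1})$. Take the part of degree $|\Lambda|$ in $(u,u')$ of the expansion $\sum_\omega c_{\Lambda\omega}P^{\mathfrak l_k}_\omega$. The polynomial being expanded gives $P_\Lambda(u,u')$.

Every $\omega$ in the sum has $\sum_i|\omega_i|\le|\Lambda|$. Hence $P^{\mathfrak l_k}_\omega$ contributes only if $\omega=(\alpha,0,\dots,0\,|\,\beta,0,\dots,0)$ in the first case, or $\omega=(\alpha,0,\dots,0,-\beta_2,-\beta_1\,|\,0,\dots,0)$ in the second. Here $\alpha,\beta$ have at most two rows and $|\alpha|+|\beta|=|\Lambda|$. The contribution is $P_\alpha(u)P_\beta(u')$. Thus $c_{\Lambda\omega}=g^\Lambda_{\alpha\beta}$, and the same argument for characters shows that the multiplicities agree. Since $\omega$ is linear in $(\alpha,\beta)$, conditions (a) and (b) for $\mathfrak l_k$ would imply them for \eqref{LR}.
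\end{proof}

\begin{rem}
Stanley \cite{St} considered writing a Jack structure constant of multiplicity $N$ as a sum of $N$ products of hook lengths, and reported a counterexample of Hanlon; see also \cite{Mi}. The statement about \eqref{LR} is a counterpart for Macdonald polynomials in which arbitrary binomials are allowed.
\end{rem}

\appendix
\section{Macdonald polynomials of types $A$, $C_n$ and $D_n$}\label{app}

For dominant $\lambda\in\mathbb Z^n$, the type $A$ polynomial $P_\lambda(x)$ is the monic symmetric eigenfunction of
\[
D_x=\sum_i\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}T_{q,x_i}
\]
with eigenvalue $\sum_iq^{\lambda_i}t^{n-i}$. Here $T_{q,x_i}$ replaces $x_i$ by $qx_i$. From \cite[Chapter~VI]{Mac} we use \eqref{cauchy} and the branching rule
\begin{gather}\label{brA}
P_\lambda(x_1,\dots,x_n)=\sum_{\mu\prec\lambda}\psi_{\lambda/\mu}\,x_n^{|\lambda|-|\mu|}P_\mu(x_1,\dots,x_{n-1}).
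\end{gather}
We also use that the part of $P_\lambda$ of highest degree in $x_1,\dots,x_r$ is the product of $P_{(\lambda_1,\dots,\lambda_r)}(x_1,\dots,x_r)$ and $P_{(\lambda_{r+1},\dots,\lambda_n)}(x_{r+1},\dots,x_n)$.

The polynomial $P^{(C_n)}_\lambda(x;q,t,T)$ is the monic Koornwinder polynomial \cite{Ko} with parameters $\pm T^{1/2}$, $\pm(qT)^{1/2}$. It is an eigenfunction of
\begin{gather}\label{op}
\mathcal D^T_x=\frac1{Tt^{n-1}}\sum_{i=1}^n\sum_{\sigma=\pm1}\frac{(Tx_i^{2\sigma};q)_2}{(x_i^{2\sigma};q)_2}\prod_{j\ne i}\frac{(1-tx_i^\sigma x_j)(1-tx_i^\sigma/x_j)}{(1-x_i^\sigma x_j)(1-x_i^\sigma/x_j)}\,(T_{q,x_i}^\sigma-1)
\end{gather}
with eigenvalue
\begin{gather}\label{eig}
E_\lambda=\sum_{j=1}^n\langle Tt^{n-j}q^{\lambda_j};Tt^{n-j}\rangle .
\end{gather}
Its homogeneous part of top degree is $P_\lambda(x)$ \cite[Section~5.2]{vD}. At $T=1$ it equals $P^{(D_n)}_\lambda(x;q,t)$ if $\lambda_n=0$. If $\lambda_n>0$, it is the sum of the two polynomials of type $D_n$ with weights $(\lambda_1,\dots,\lambda_{n-1},\pm\lambda_n)$.

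\end{document}
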